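\documentclass[11pt]{amsart}

\usepackage{mathtools,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\I}{I}

\begin{document}

\title[A short proof of the local isoperimetric inequality]{A short proof of the local isoperimetric inequality for nonpositively curved balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghomi and Stavroulakis proved that, among nonpositively curved metrics on a ball which are $\C^2$-close to the Euclidean one, the isoperimetric ratio is minimized precisely by Euclidean balls. We give a short elementary proof, which needs only $\C^1$-closeness. It rests on a linear inequality between the perimeter and the volume that a star-shaped domain gains under the exponential map. The same inequality yields their comparison theorem for curvature at most $k\leq 0$.
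\end{abstract}

\subjclass[2020]{Primary 53C20; Secondary 49Q20, 52A38}
\keywords{Isoperimetric ratio, nonpositive curvature, exponential map, Cartan-Hadamard conjecture.}

\maketitle

\section{Introduction}

For a compact Riemannian manifold $\Omega$ of dimension $n\geq 2$, with volume $|\Omega|$ and perimeter $|\partial\Omega|$, the scale invariant quantity $\I(\Omega)\coloneqq|\partial\Omega|^n/|\Omega|^{n-1}$ is called the \emph{isoperimetric ratio}. Let $B^n\subset\R^n$ be the closed unit ball and $\delta$ be the Euclidean metric. A subscript will indicate the metric that a domain carries. By the \emph{classical isoperimetric inequality} \cite{BZ}, every smooth compact domain $\Omega\subset\R^n$ satisfies
$$
\I(\Omega_\delta)\geq\I(B^n_\delta),
$$
with equality only if $\Omega$ is a ball. The \emph{Cartan-Hadamard conjecture} is the corresponding assertion for complete simply connected manifolds of nonpositive sectional curvature. Ghomi and Stavroulakis \cite[Thm.~1.1]{GS} obtained the following local form of it, with the $\C^2$-norm in place of the $\C^1$-norm. Norms of metrics refer to their coefficients in the standard coordinates.

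\begin{thm}\label{thm:main}
There is $\epsilon=\epsilon(n)>0$ with the following property. If $g$ is a smooth metric of nonpositive curvature on $B^n$ and $|g-\delta|_{\C^1(B^n)}\leq\epsilon$, then $\I(B^n_g)\geq\I(B^n_\delta)$. The inequality is strict unless $B^n_g$ is isometric to a Euclidean ball.
\end{thm}

The idea is as follows. The exponential map at the center of $B^n_g$ carries a nearly round Euclidean domain, of radius close to $1$, onto $B^n_g$. We show that each unit of volume gained under this map brings at least $n-o(1)$ units of perimeter, as $\epsilon\to0$. To preserve the isoperimetric inequality, only $n-1+o(1)$ units are needed, because the perimeter of a Euclidean ball is a concave function of its volume, with slope $n-1$ at the unit ball. This reasoning also proves the general result of \cite{GS} for curvature $\leq k\leq0$, which is Theorem \ref{thm:main2} below.

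The plan of comparing $B^n_g$ with its preimage in the tangent space is due to \cite{GS}. So is the use of the two consequences of Rauch's theorem that we need, the monotonicity of the Jacobian and the gradient bound in \eqref{eq:slopes}, and of the gap between $n$ and $n-1$. For geodesic balls the comparison is classical; see for instance the proof of \cite[Prop.~3.1]{Wheeler}. Our proof departs from \cite{GS} in two ways. First, we estimate differences rather than the ratio. One use of the triangle inequality (Lemma \ref{lem:gain}) then replaces the variational argument of \cite{GS}, in which a family of interpolating ratios is constructed and differentiated. Second, we obtain normal coordinates, and all the control we need on them, by differentiating $|x|^2$ twice along geodesics (Lemma \ref{lem:star}). This removes the theory of $\textup{CAT}(0)$ spaces, together with the Alexander-Berg-Bishop theorem on manifolds with boundary. It also removes the continuous dependence of the exponential map on the metric, which is where the $\C^2$-norm entered.

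The conjecture itself was proved in dimensions $2$, $3$, and $4$ by Weil \cite{Weil}, Kleiner \cite{Kleiner}, and Croke \cite{Croke}. Recent preprints of Chen, Ghomi, and Wang \cite{CGW} and of OpenAI \cite{OAI1} establish it for $3\leq n\leq 9$ and for all $n$ respectively; see also \cite{ADNR}. Since $B^n_g$ is a $\textup{CAT}(0)$ space for small $\epsilon$ \cite[Sec.~2]{GS}, the inequality in Theorem \ref{thm:main} can now also be deduced, for $n\geq3$, from the sharp filling inequality for integral cycles in such spaces \cite{OAI2,Lytchak}. These results lie much deeper, and none of them is used here. Beyond basic Riemannian geometry, we assume only the classical isoperimetric inequality.

\begin{note}
Unlike the $\C^2$ condition, the hypothesis of Theorem \ref{thm:main} implies no lower bound on curvature. Consider for example $dr^2+\varphi(r)^2\sigma$, where $\sigma$ is the round metric on $S^{n-1}$, $\varphi$ is smooth and convex, $\varphi(r)=r$ for $r\leq 1/2$, and $\varphi'(1)$ is close to $1$. These metrics are nonpositively curved and $\C^1$-close to $\delta$, while the radial curvature $-\varphi''/\varphi$ may be arbitrarily negative.
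\end{note}

\section{Preliminaries}

Fix $k\leq0$, and let $s$ be the solution of $s''=-ks$ with $s(0)=0$ and $s'(0)=1$. In polar coordinates $(r,\theta)$ on $\R^n$, the metric of constant curvature $k$ is
$$
\delta^k\coloneqq dr^2+s(r)^2\sigma,
$$
where $\sigma$ is the round metric on $S^{n-1}$. If $k=0$, then $s(r)=r$ and $\delta^0=\delta$.

Let $g$ be a smooth metric on $B^n$ with curvature $\leq k$. Identify the tangent space of $B^n_g$ at the center $o$ with $\R^n$ by a linear isometry. Suppose that $\exp_o$ is defined, with values in $B^n$, on a domain
$$
\Omega=\{r\theta : \theta\in S^{n-1},\ 0\leq r\leq f(\theta)\},
$$
where $f$ is smooth and positive. When $\exp_o\colon\Omega\to B^n$ is a diffeomorphism, we call $B^n_g$ \emph{star-shaped} with \emph{radial function} $f$, as in \cite{GS}. In any case, the Gauss lemma gives
$$
\ol g\coloneqq\exp_o^*g=dr^2+s(r)^2\sigma_r,
$$
where $\sigma_r$ is a quadratic form on $T_\theta S^{n-1}$ for $0<r\leq f(\theta)$. Let $J\coloneqq\sqrt{\det\sigma_r/\det\sigma}$ be the volume density of $\ol g$ relative to $\delta^k$. Curvature enters only through the following standard form of Rauch's theorem, whose proof we recall.

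\begin{lem}\label{lem:rauch}
$J$ is nondecreasing in $r$, and $\delta^k\leq\ol g\leq J^2\delta^k$ on $\Omega$. In particular, $J\geq1$ and $\exp_o$ is nonsingular on $\Omega$.
\end{lem}

\begin{proof}
For a unit vector $w\in T_\theta S^{n-1}$, let $y(r)$ be the length of the Jacobi field $d(\exp_o)_{r\theta}(rw)$. Then $\sigma_r(w,w)=(y/s)^2$, and $y/s\to1$ as $r\to0$. As long as $y>0$, Jacobi's equation and the Cauchy-Schwarz inequality give $y''\geq-ky$. So $y's-ys'$, which vanishes at $0$, is nondecreasing. Hence $y/s$ is nondecreasing, and in particular $y$ stays positive. Thus $\sigma_r\geq\sigma$, and $\sigma_r$ is nondecreasing in $r$, as is therefore its determinant. Finally, the eigenvalues of $\ol g$ relative to $\delta^k$ are all at least $1$, so none of them exceeds their product $J^2$.
\end{proof}

Extend $f$ to be constant along rays. We define the \emph{slopes} of $\partial\Omega$ in the two metrics by $\tau(\theta)\coloneqq|df|_{\ol g}$ and $\tau_k(\theta)\coloneqq|df|_{\delta^k}$, evaluated at the point $f(\theta)\theta$. Passing to dual norms in Lemma \ref{lem:rauch}, we find that at this point
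\begin{equation}\label{eq:slopes}
\tau\leq\tau_k\leq J\tau.
\end{equation}
Note that $\partial\Omega$ is the zero set of $r-f$, and $dr$ is a unit covector orthogonal to $df$. So $\tau=\tan\beta$, where $\beta$ is the $\ol g$-angle between the radial direction and the outward normal of $\partial\Omega$. In the next lemma, the implied constants depend only on $n$.

\begin{lem}\label{lem:star}
Let $g$ have nonpositive curvature and $|g-\delta|_{\C^1(B^n)}\leq\epsilon$. If $\epsilon$ is small in terms of $n$, then $B^n_g$ is star-shaped, $f=1+O(\epsilon)$, and $\tau^2=O(\epsilon)$.
\end{lem}

\begin{proof}
Extend $g$ smoothly, in any way, to a neighborhood of $B^n$. Set $u(x)\coloneqq|x|^2/2$ and $\gamma(t)\coloneqq\exp_o(t\theta)$ for $\theta\in S^{n-1}$. The Christoffel symbols of $g$ are $O(\epsilon)$ on $B^n$. So while $\gamma$ stays in $B^n$ we have, in Euclidean terms, $|\gamma'|=1+O(\epsilon)$ and $|\gamma''|=O(\epsilon)$. Hence
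$$
(u\circ\gamma)''=|\gamma'|^2+\langle\gamma,\gamma''\rangle=1+O(\epsilon).
$$
Integrating from $t=0$ gives $(u\circ\gamma)'=(1+O(\epsilon))\,t$ and $|\gamma|^2=(1+O(\epsilon))\,t^2$. Thus $\gamma$ first reaches $\partial B^n$ at a time $f(\theta)=1+O(\epsilon)$, where its $g$-angle $\beta$ with the outward normal satisfies
$$
\cos\beta=\frac{(u\circ\gamma)'}{|du|_g}=1+O(\epsilon).
$$
In particular $\gamma$ is transversal to $\partial B^n$, so $f$ is smooth by the implicit function theorem. Now $\exp_o\colon\Omega\to B^n$ takes interior to interior and boundary to boundary, and is nonsingular by Lemma \ref{lem:rauch}. Since $\Omega$ is compact and connected, this map is a covering, and since $B^n$ is simply connected, it is a diffeomorphism. Lastly, $\tau^2=\tan^2\beta=O(\epsilon)$.
\end{proof}

\section{Proof of the Main Results}

Along with Theorem \ref{thm:main}, we prove the following comparison, which is \cite[Thm.~3.1]{GS}. Recall that if $B^n_g$ is star-shaped, then it is isometric to $\Omega_{\ol g}$.

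\begin{thm}\label{thm:main2}
Given $k\leq0$ and $R>0$, there is $\epsilon=\epsilon(n,k,R)>0$ with the following property. If $B^n_g$ is star-shaped, has curvature $\leq k$, and $|f-R|_{\C^1(S^{n-1})}\leq\epsilon$, then $\I(\Omega_{\ol g})\geq\I(\Omega_{\delta^k})$. The inequality is strict unless $\ol g=\delta^k$.
\end{thm}

Write $P$, $V$ for the perimeter and volume of $\Omega_{\ol g}$, and $P_k$, $V_k$ for those of $\Omega_{\delta^k}$. Set
$$
q(r)\coloneqq\frac{s(r)^{n-1}}{\int_0^r s(t)^{n-1}dt},
\qquad\qquad
\lambda\coloneqq\min_{S^{n-1}}\,(1-\tau)\,q(f).
$$
So $q(r)$ is the quotient of perimeter by volume for a ball of radius $r$ in the metric $\delta^k$. For $k=0$ it equals $n/r$. Both theorems come from the next estimate.

\begin{lem}\label{lem:gain}
Let $B^n_g$ be star-shaped with curvature $\leq k$. Then $V\geq V_k$, with equality only if $\ol g=\delta^k$. If $\tau\leq1$, then
$$
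P-P_k\geq\lambda\,(V-V_k).
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:rauch}, $J\geq1$, and $J\equiv1$ forces $\ol g=\delta^k$. This gives the first claim. Let $\rho(\theta)\coloneqq J(f(\theta)\theta)$ be the boundary value of $J$. Since $J$ is nondecreasing in $r$,
\begin{equation}\label{eq:volume}
V-V_k=\int_{S^{n-1}}\int_0^{f}(J-1)\,s(r)^{n-1}dr\,d\theta
\leq\int_{S^{n-1}}\frac{\rho-1}{q(f)}\,s(f)^{n-1}d\theta.
\end{equation}
The metrics induced on the graph $\partial\Omega$ by $\ol g$ and $\delta^k$ are $df^2+s(f)^2\sigma_f$ and $df^2+s(f)^2\sigma$. Taking determinants, we obtain the usual formulas
$$
P=\int_{S^{n-1}}\rho\sqrt{1+\tau^2}\,s(f)^{n-1}d\theta,
\qquad
P_k=\int_{S^{n-1}}\sqrt{1+\tau_k^2}\,s(f)^{n-1}d\theta.
$$
By \eqref{eq:slopes}, the vectors $(1,\tau_k)$ and $(1,\tau)$ in $\R^2$ are at most $(\rho-1)\tau$ apart. So the triangle inequality yields
$$
\rho\sqrt{1+\tau^2}-\sqrt{1+\tau_k^2}
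\geq(\rho-1)\big(\sqrt{1+\tau^2}-\tau\big)
\geq(\rho-1)(1-\tau)
\geq\lambda\,\frac{\rho-1}{q(f)}.
$$
Integrate this against $s(f)^{n-1}d\theta$ and apply \eqref{eq:volume}, noting that $\lambda\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=0$, and let $\Phi(t)\coloneqq\I(B^n_\delta)^{1/n}\,t^{(n-1)/n}$ be the perimeter of a Euclidean ball of volume $t$. This function is concave, and $\Phi'(|B^n_\delta|)=n-1$. By Lemma \ref{lem:star}, $B^n_g$ is star-shaped for small $\epsilon$, and $f\to1$, $\tau\to0$ as $\epsilon\to0$, uniformly in $\theta$ and $g$. Consequently
$$
\lambda\to n,\qquad\text{while}\qquad\Phi'(V_0)\to n-1.
$$
Fix $\epsilon$ so small that $\tau\leq1$ and $\lambda>\Phi'(V_0)$. The classical isoperimetric inequality says that $P_0\geq\Phi(V_0)$. So by Lemma \ref{lem:gain} and concavity,
\begin{equation}\label{eq:chain}
P\geq P_0+\lambda(V-V_0)\geq\Phi(V_0)+\Phi'(V_0)(V-V_0)\geq\Phi(V),
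\end{equation}
which means that $\I(B^n_g)\geq\I(B^n_\delta)$. If equality holds, then the middle step of \eqref{eq:chain} forces $V=V_0$ and $P_0=\Phi(V_0)$. The former gives $\ol g=\delta$, and the latter shows that $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
As $\epsilon\to0$, we have $f\to R$ and $\tau\leq\tau_k=|df|_\sigma/s(f)\to0$, uniformly in $\theta$ and $g$. So $\lambda$ and $P_k/V_k$ both tend to $q(R)>0$. Fix $\epsilon$ so small that $\tau\leq 1$ and $\lambda>\frac{n-1}{n}P_k/V_k$. Then Lemma \ref{lem:gain} and the concavity of $t^{(n-1)/n}$ give
$$
\frac{P}{P_k}\geq1+\frac{n-1}{n}\left(\frac{V}{V_k}-1\right)\geq\left(\frac{V}{V_k}\right)^{\frac{n-1}{n}},
$$
that is, $\I(\Omega_{\ol g})\geq\I(\Omega_{\delta^k})$. The first step is strict unless $V=V_k$, in which case $\ol g=\delta^k$.
\end{proof}

\end{document}
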